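\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Hermite expansions and time-frequency decay]{Hermite expansions and nearly optimal time-frequency decay: a short proof via power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42A38; 42C10; 30C80; 46E10}
\keywords{Hardy's uncertainty principle; Hermite coefficients; Bargmann transform; Phragm\'en-Lindel\"of principle; weight functions.}

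\begin{abstract}
We give a short proof of the theorem of Neyt, Toft, and Vindas that describes the Hermite coefficients of the functions satisfying
\[
|f(x)|\lesssim e^{-\frac12x^2+\lambda\omega(|x|)},\qquad
|\widehat f(\xi)|\lesssim e^{-\frac12\xi^2+\lambda\omega(|\xi|)}.
\]
Their weighted Phragm\'en-Lindel\"of principle is replaced by an elementary comparison of $\omega$ with power functions, for which one application of the classical principle is enough. The proof needs no convexity assumption on the weight and extends to $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

By Hardy's uncertainty principle \cite{Hardy}, a function $f$ and its Fourier transform
\[
\widehat f(\xi)=(2\pi)^{-\frac12}\int_{\R}f(t)e^{-it\xi}\,dt
\]
can both be dominated by multiples of the Gaussian $e^{-x^2/2}$ only if $f$ is itself such a multiple. Slightly weaker bounds admit many more functions. Neyt, Toft, and Vindas \cite{NTV} showed how to recognize them from their coefficients $H(f,n)=\int_\R f h_n\,dx$ in the orthonormal basis of Hermite functions
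\[
h_n(x)=(-1)^n\pi^{-\frac14}(2^nn!)^{-\frac12}e^{\frac12x^2}\frac{d^n}{dx^n}e^{-x^2},\qquad n\in\N=\{0,1,2,\dots\}.
\]
The purpose of this note is to give a short, self-contained proof of their two main results, \cite[Theorems 1.1 and 1.3]{NTV}. The constants implied by $\lesssim$ may depend on $f$, on the weight, and on parameters such as $\lambda$ and $r$.

\begin{theorem}\label{t:quadratic}
For $f\in L^2(\R)$, the bounds
\begin{equation}\label{eq:TF2}
|f(x)|\lesssim e^{-(\frac12-\lambda)x^2}\quad\text{and}\quad
|\widehat f(\xi)|\lesssim e^{-(\frac12-\lambda)\xi^2}
\end{equation}
hold for every $\lambda>0$ if and only if
\begin{equation}\label{eq:H2}
|H(f,n)|\lesssim e^{-rn}
\end{equation}
holds for every $r>0$.
\end{theorem}

The second and principal result concerns \emph{weight functions}, that is, non-decreasing unbounded functions $\omega:[0,\infty)\to[0,\infty)$. We write $\varphi(t)=\omega(e^t)$ and denote by $\varphi^*(s)=\sup_{t>0}\,(st-\varphi(t))$ the Young conjugate of $\varphi$, which may take the value $+\infty$.

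\begin{theorem}\label{t:main}
Let $\omega$ be a weight function with
\begin{equation}\label{eq:cond}
\int_x^\infty\frac{\omega(t)}{t^3}\,dt=O\left(\frac{\omega(x)}{x^2}\right),\qquad x\to\infty.
\end{equation}
For $f\in L^2(\R)$, the bounds
\begin{equation}\label{eq:TF}
|f(x)|\lesssim e^{-\frac12x^2+\lambda\omega(|x|)}\quad\text{and}\quad
|\widehat f(\xi)|\lesssim e^{-\frac12\xi^2+\lambda\omega(|\xi|)}
\end{equation}
hold for some $\lambda>0$ (for every $\lambda>0$) if and only if
\begin{equation}\label{eq:H}
|H(f,n)|\lesssim\sqrt{n!}\,e^{-\frac1r\varphi^*(rn)}
\end{equation}
holds for some $r>0$ (for every $r>0$).
\end{theorem}

In \cite{NTV} it is also assumed that $\varphi$ is convex, which we shall not need. Particular weights give the Fourier characterizations of the Pilipovi\'c spaces in \cite[Corollary 1.5]{NTV}, which improved those of \cite{TG}.

The proof of Theorem \ref{t:main} in \cite{NTV} rests on a weighted Phragm\'en-Lindel\"of principle. To obtain it, one smooths the weight, estimates its Poisson integral with the help of \cite{BMT}, and shows that the conjugate harmonic function is continuous up to the boundary. To apply it, one needs an a priori growth bound, which comes from Theorem \ref{t:quadratic} and thus from a second Phragm\'en-Lindel\"of argument. The later treatments that we know of take the same route: \cite{NTV2} refines the Poisson integral construction, and \cite{ACM} quotes the weighted principle.

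Our proof builds no analytic function out of $\omega$. Condition \eqref{eq:cond} provides an exponent $p<2$ such that, for each large $R$, the weight has a majorant of the form $c+at^p$ whose value at $t=R$ is comparable to $\omega(R)$. It is therefore enough to treat the power weights $at^p$, provided that the resulting exponent is linear in $a$ and the other constants do not depend on $a$. For these weights we apply the classical Phragm\'en-Lindel\"of principle once, with an explicit multiplier, in a sector slightly narrower than a quadrant. No a priori bound is needed there, and the case $p=2$ of the same estimate gives Theorem \ref{t:quadratic}. The reduction to power weights handles both implications of Theorem \ref{t:main} at once. It also makes unnecessary the short-time Fourier transform, the summability lemma for Hermite coefficients, and the separate treatment of logarithmic weights in \cite{NTV}.

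Several ingredients are taken from earlier work. As in \cite{NTV}, we use the Bargmann transform \cite{Bargmann}. Narrowing the sector and compensating with a Gaussian factor is a device from the classical proof of Hardy's theorem. Vemuri \cite{Vemuri} applied it to the Bargmann transform, and his estimates already imply that \eqref{eq:TF2} gives \eqref{eq:H2}. Lemma \ref{l:PL} below is this argument with an additional power term. That a condition such as \eqref{eq:cond} yields a power bound is a classical fact about $O$-regular variation, see \cite[Chapter 2]{BGT} and \cite{JSS}, and comparing a growth function with a power at a chosen radius is familiar from the theory of P\'olya peaks. Our contribution is to combine these into a reduction of Theorem \ref{t:main} to power weights. We do not reprove the optimality of the weighted principle \cite[Theorem 3.1]{NTV} or the finer constants of \cite{NTV2}.

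Section \ref{sec:weights} supplies the power majorants and Section \ref{sec:PL} the estimate for entire functions. Both theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:dim} contains the extension to several variables.

\section{Preliminaries: weight functions}\label{sec:weights}

Condition \eqref{eq:cond} enters only through the following lemma.

\begin{lemma}\label{l:majorant}
Let $\omega$ be a weight function satisfying \eqref{eq:cond}. There are $p\in(0,2)$ and $L,R_0>0$ such that $\omega(t)=o(t^p)$ as $t\to\infty$ and
\begin{equation}\label{eq:majorant}
\omega(t)\le L\omega(R)\bigl(1+(t/R)^p\bigr),\qquad t\ge0,\quad R\ge R_0.
\end{equation}
\end{lemma}

\begin{proof}
Put $I(x)=\int_x^\infty\omega(t)t^{-3}\,dt$. By the monotonicity of $\omega$ and \eqref{eq:cond}, there are $K\ge1$ and $R_0>0$ with
\[
\tfrac12\omega(x)\le x^2I(x)\le K\omega(x),\qquad x\ge R_0.
\]
The function $I$ is locally absolutely continuous and $-xI'(x)=\omega(x)/x^2\ge I(x)/K$ almost everywhere on $[R_0,\infty)$. Hence $x^{1/K}I(x)$ is non-increasing there, and
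\[
\omega(t)\le2t^2I(t)\le2t^2(R/t)^{1/K}I(R)\le2K\omega(R)(t/R)^{2-1/K},\qquad t\ge R\ge R_0.
\]
Since $\omega(t)\le\omega(R)$ for $t\le R$, we may take $L=2K$ and any $p\in(2-1/K,2)$.
\end{proof}

About the Young conjugate we need only its definition, which the substitution $R=e^t$ turns into
\begin{equation}\label{eq:Young}
e^{-\frac1r\varphi^*(rn)}=\inf_{R>1}R^{-n}e^{\frac1r\omega(R)},\qquad n\in\N,\quad r>0.
\end{equation}

\section{A Phragm\'en-Lindel\"of type estimate for power weights}\label{sec:PL}

We use the Phragm\'en-Lindel\"of principle in its textbook form \cite[\S5.61]{Titchmarsh}. Let $G$ be continuous on a closed sector of opening less than $\pi/2$ and analytic in its interior. If $|G|\le1$ on the two edges and $|G(z)|\le e^{|z|^2}$ in the sector, then $|G|\le1$ in the whole sector.

\begin{lemma}\label{l:PL}
Let $0<p\le2$ and $b\ge0$, and let $F$ be an entire function with
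\begin{equation}\label{eq:cross}
|F(z)|\le\exp\bigl(\min\{x^2,y^2\}+b|z|^p\bigr),\qquad z=x+iy\in\C.
\end{equation}
Then, for every $\delta\in(0,\pi/4)$,
\begin{equation}\label{eq:PL}
|F(z)|\le\exp\bigl(\delta|z|^2+b|z|^p/\kappa\bigr),\qquad z\in\C,
\end{equation}
where $\kappa=\cos\bigl(p(\pi/4-\delta)\bigr)\in(0,1]$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:cross} is invariant under $z\mapsto iz$, so it suffices to consider the first quadrant. If $z$ makes an angle at most $\delta$ with one of the axes, then
\begin{equation}\label{eq:edge}
\min\{x^2,y^2\}\le|z|^2\sin^2\delta\le\delta|z|^2\sin2\delta,
\end{equation}
and \eqref{eq:PL} follows from \eqref{eq:cross}. On the remaining sector $S=\{\delta\le\arg z\le\pi/2-\delta\}$, put
\[
Q(z)=\delta w^2+bw^p/\kappa,\qquad w=e^{-i\pi/4}z,
\]
with the principal branch of $w^p$. Since $|\arg w|\le\pi/4-\delta$, we have
\[
\re Q(z)\ge\delta|z|^2\sin2\delta+b|z|^p,\qquad z\in S.
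\]
By \eqref{eq:cross} and \eqref{eq:edge}, the function $G=Fe^{-Q}$ is bounded by $1$ on the edges of $S$ and by $e^{|z|^2}$ in $S$. The opening of $S$ is less than $\pi/2$, so $|G|\le1$ in $S$. Thus $|F|\le e^{|Q|}$ in $S$, which gives \eqref{eq:PL}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We need three standard facts about Hermite functions. The first is $\widehat h_n=(-i)^nh_n$, so that $H(\widehat f,n)=(-i)^nH(f,n)$. The second is the generating function
\[
\pi^{-\frac14}e^{\frac12t^2-(t-z)^2}=\sum_{n\in\N}h_n(t)\frac{(\sqrt2z)^n}{\sqrt{n!}},
\]
which is Taylor's formula for $e^{-(t-z)^2}$. The series converges in $L^2(dt)$, so pairing it with $f\in L^2(\R)$ gives the entire function
\begin{equation}\label{eq:Bargmann}
F(z)=\pi^{-\frac14}\int_\R f(t)e^{\frac12t^2-(t-z)^2}\,dt=\sum_{n\in\N}\frac{H(f,n)}{\sqrt{n!}}(\sqrt2z)^n.
\end{equation}
This is the Bargmann transform of $f$ at $\sqrt2z$. Replacing $f$ by $\widehat f$ replaces $F(z)$ by $F(-iz)$. The third fact is
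\begin{equation}\label{eq:hn}
h_n(x)=\pi^{-\frac34}e^{-\frac12x^2}\int_\R\frac{\bigl(\sqrt2(x+it)\bigr)^n}{\sqrt{n!}}\,e^{-t^2}\,dt,
\end{equation}
which follows from the generating function on comparing powers of $z$ in the identity $e^{2xz-z^2}=\pi^{-1/2}\int_\R e^{2(x+it)z}e^{-t^2}\,dt$.

We measure the two sides of the theorems by the non-decreasing functions
\[
N_f(R)=\esssup_{|x|\le R}\,e^{\frac12x^2}\max\{|f(x)|,|\widehat f(x)|\},\qquad
\mu_f(R)=\sup_{n\in\N}\frac{|H(f,n)|}{\sqrt{n!}}R^n,\qquad R>0.
\]
Since $\omega$ is non-decreasing, \eqref{eq:TF} says that $N_f(R)\lesssim e^{\lambda\omega(R)}$. It does not matter whether \eqref{eq:TF} is read everywhere or almost everywhere, because it makes $f$ and $\widehat f$ integrable and we may then take them continuous. By \eqref{eq:Young}, the bound \eqref{eq:H} says that $\mu_f(R)\lesssim e^{\omega(R)/r}$ for $R>1$ or, equivalently, for all $R>0$.

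We first compare $N_f$ and $\mu_f$ for power weights.

\begin{proposition}\label{p:power}
Let $f\in L^2(\R)$, $0<p\le2$, $0<a\le1/16$, and $M>0$.
\begin{itemize}
\item[(i)] If $\mu_f(R)\le Me^{aR^p}$ for all $R>0$, then $N_f(R)\le20Me^{8aR^p}$ for all $R>0$.
\item[(ii)] If $N_f(R)\le Me^{aR^p}$ for all $R>0$, then, for all $R>0$ and $\delta\in(0,\pi/4)$,
\[
\mu_f(R)\le5M\exp\left(\delta R^2+\frac{2aR^p}{\cos\bigl(p(\pi/4-\delta)\bigr)}\right).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $(|x|+|t|)^p\le2|x|^p+2|t|^p\le2|x|^p+2+2t^2$ and $\sqrt{2\pi e}<5$, we have
\begin{equation}\label{eq:Gauss}
\int_\R e^{b(|x|+|t|)^p-t^2}\,dt\le5e^{2b|x|^p},\qquad 0<b\le1/4.
\end{equation}

(i) For $\rho>0$,
\[
\sum_{n\in\N}\frac{|H(f,n)|}{\sqrt{n!}}(\sqrt2\rho)^n\le\mu_f(2\rho)\sum_{n\in\N}2^{-n/2}\le4Me^{4a\rho^p}.
\]
We take $\rho=|x|+|t|$ and use \eqref{eq:hn} and \eqref{eq:Gauss} to get
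\[
e^{\frac12x^2}\sum_{n\in\N}|H(f,n)|\,|h_n(x)|\le4M\int_\R e^{4a(|x|+|t|)^p-t^2}\,dt\le20Me^{8a|x|^p}.
\]
The sum on the left dominates both $|f(x)|$ and $|\widehat f(x)|$ almost everywhere.

(ii) Let $F$ be given by \eqref{eq:Bargmann}. As $|e^{-(t-z)^2}|=e^{y^2-(t-x)^2}$ for $z=x+iy$, the bound on $f$ and \eqref{eq:Gauss} yield
\[
|F(z)|\le Me^{y^2}\int_\R e^{a|x+t|^p-t^2}\,dt\le5Me^{y^2+2a|z|^p}.
\]
The bound on $\widehat f$ gives the same estimate for $F(-iz)$, that is, $|F(z)|\le5Me^{x^2+2a|z|^p}$. So Lemma \ref{l:PL} applies to $F/(5M)$ with $b=2a$. It remains to note that, by Cauchy's inequalities, $\mu_f(R)$ is at most the maximum of $|F|$ on the circle $|z|=R/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quadratic}]
The bounds \eqref{eq:TF2} hold for every $\lambda>0$ exactly when $N_f(R)\lesssim e^{aR^2}$ for every $a>0$. By Proposition \ref{p:power} with $p=2$, this is equivalent to
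\begin{equation}\label{eq:mu2}
\mu_f(R)\lesssim e^{aR^2}\qquad\text{for every }a>0.
\end{equation}
Indeed, the coefficient $\delta+2a/\sin2\delta$ of $R^2$ in (ii) can be made arbitrarily small by choosing first $\delta$ and then $a$. If \eqref{eq:mu2} holds, then taking $R^2=n/a$ for $n\ge1$ and using $n!\le n^n$ gives $|H(f,n)|\lesssim(e^2a)^{n/2}$. Conversely, $|H(f,n)|\lesssim a^{n/2}$ gives $\mu_f(R)^2\lesssim\sup_n(aR^2)^n/n!\le e^{aR^2}$. Hence \eqref{eq:mu2} is equivalent to the validity of \eqref{eq:H2} for every $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $p<2$, $L$, and $R_0$ from Lemma \ref{l:majorant}, and put $B=8/\cos(p\pi/4)$. Let $(U,V)$ be either of the pairs $(N_f,\mu_f)$ and $(\mu_f,N_f)$. Proposition \ref{p:power}, with $\delta\to0$ in (ii), shows that for all $M>0$ and $0<a\le1/16$,
\begin{equation}\label{eq:transfer}
U(t)\le Me^{at^p}\ \text{ for all }t>0\quad\Longrightarrow\quad V(t)\le20Me^{Bat^p}\ \text{ for all }t>0.
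\end{equation}

Suppose that $U(t)\le Ce^{\lambda\omega(t)}$ for all $t>0$. Given $R\ge R_0$, set
\[
M=Ce^{L\lambda\omega(R)},\qquad a=L\lambda\omega(R)/R^p.
\]
Then $U(t)\le Me^{at^p}$ for all $t>0$ by \eqref{eq:majorant}. For all large $R$ we have $0<a\le1/16$, because $\omega(R)=o(R^p)$. So \eqref{eq:transfer} applies, and at $t=R$ it gives
\[
V(R)\le20Ce^{A\lambda\omega(R)},\qquad A=(1+B)L.
\]
Since $V$ is non-decreasing, $V(R)\lesssim e^{A\lambda\omega(R)}$ holds for all $R>0$.

Thus \eqref{eq:TF} implies \eqref{eq:H} with $r=1/(A\lambda)$, and \eqref{eq:H} implies \eqref{eq:TF} with $\lambda=A/r$. As $A$ depends only on $\omega$, both versions of the theorem follow.
\end{proof}

\begin{remark}
Quadratic majorants would not suffice, because \eqref{eq:transfer} fails for $p=2$. For $f(x)=\exp(-e^{i\theta}x^2/2)$ with $0<\theta<\pi/2$, we have $N_f(R)=e^{aR^2}$ with $a=\sin^2(\theta/2)$. On the other hand, $F(z)$ is a multiple of $\exp(-iz^2\tan(\theta/2))$, so that $\log\mu_f(R)\sim\frac12\tan(\theta/2)R^2$. For small $\theta$, this coefficient is of order $\sqrt a$ rather than $a$.
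\end{remark}

\section{The multidimensional case}\label{sec:dim}

For $f\in L^2(\R^d)$ and $\alpha\in\N^d$, let $H(f,\alpha)$ be the coefficient of $f$ with respect to $h_{\alpha_1}\otimes\dots\otimes h_{\alpha_d}$. The analogs of the two theorems stated in \cite[Section 5]{NTV} assume decay of all partial Fourier transforms of $f$. It was later shown in \cite[Theorems 1.2 and 1.3]{NTV2} that the decay of $f$ and $\widehat f$ is enough. We recover this by restricting the Bargmann transform to complex lines through real directions. The idea is from \cite{NTV2}, and it is combined with coefficient bounds for homogeneous polynomials in \cite[Section 3]{ACM}.

\begin{theorem}\label{t:dim}
Theorems \ref{t:quadratic} and \ref{t:main} hold for $f\in L^2(\R^d)$, with $|x|^2$ and $|\xi|^2$ in place of $x^2$ and $\xi^2$, and with \eqref{eq:H2} and \eqref{eq:H} replaced, respectively, by
\[
|H(f,\alpha)|\lesssim e^{-r|\alpha|}\qquad\text{and}\qquad
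|H(f,\alpha)|\lesssim\sqrt{\alpha!}\,e^{-\frac1r\varphi^*(r|\alpha|)}.
\]
\end{theorem}

\begin{proof}
Define $N_f$ as before, and put $\mu_f(R)=\sup_\alpha|H(f,\alpha)|R^{|\alpha|}/\sqrt{\alpha!}$ and
\[
F(z)=\sum_{\alpha\in\N^d}\frac{H(f,\alpha)}{\sqrt{\alpha!}}(\sqrt2z)^\alpha,\qquad z\in\C^d.
\]
Formulas \eqref{eq:Bargmann} and \eqref{eq:hn} extend by taking products, and \eqref{eq:Gauss} holds on $\R^d$ with $5^d$ in place of $5$. The proof of Proposition \ref{p:power}(i) therefore applies, with $20^d$ in place of $20$. Under the hypothesis of (ii), we obtain as before
\[
|F(z)|\le5^dM\exp\bigl(\min\{|x|^2,|y|^2\}+2a|z|^p\bigr),\qquad z=x+iy\in\C^d.
\]
For each unit vector $u\in\R^d$, Lemma \ref{l:PL} applied to $\zeta\mapsto F(\zeta u)/(5^dM)$ gives
\[
|F(\zeta u)|\le E(|\zeta|),\qquad E(\rho)=5^dM\exp\bigl(\delta\rho^2+2a\rho^p/\kappa\bigr).
\]
Let $P_k$ be the homogeneous part of $F$ of degree $k$. By Cauchy's inequalities, $|P_k(v)|\le E(\rho)(|v|/\rho)^k$ for all $v\in\R^d$ and $\rho>0$. For $z\in\C^d$, the coefficient of $e^{-ik\theta}$ in the trigonometric polynomial $P_k(e^{-i\theta}z+e^{i\theta}\overline z)$ is $P_k(z)$. The vector $e^{-i\theta}z+e^{i\theta}\overline z$ is real and has length at most $2|z|$, so
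\[
|P_k(z)|\le E(\rho)(2|z|/\rho)^k,\qquad z\in\C^d.
\]
We choose $\rho=\sqrt{2d}\,R$ and apply Cauchy's inequalities to $P_k$ on the torus $|z_1|=\dots=|z_d|=R/\sqrt2$. This yields $\mu_f(R)\le E(\sqrt{2d}\,R)$.

So Proposition \ref{p:power}(ii) holds with $5^d$ in place of $5$ and $\sqrt{2d}\,R$ in place of $R$ in the exponent. The two proofs at the end of Section \ref{sec:proofs} now go through with constants depending on $d$. In the first of them one uses $\alpha!\le|\alpha|^{|\alpha|}$ and $(aR^2)^{|\alpha|}/\alpha!\le e^{daR^2}$.
\end{proof}

A partial Fourier transform does not change the moduli of the Hermite coefficients. Hence Theorem \ref{t:dim} also contains \cite[Theorems 5.1 and 5.2]{NTV}.

\begin{thebibliography}{99}

\bibitem{ACM} S.~Achar, M.~Chaurasia, R.~Manna, \emph{Hermite expansions of functions from the weighted Hardy class}, preprint (2026), arXiv:2605.07673.

\bibitem{Bargmann} V.~Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

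\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, \emph{Regular variation}, Cambridge University Press, Cambridge, 1987.

\bibitem{BMT} R.~W.~Braun, R.~Meise, B.~A.~Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. \textbf{17} (1990), 206--237.

\bibitem{Hardy} G.~H.~Hardy, \emph{A theorem concerning Fourier transforms}, J. London Math. Soc. \textbf{8} (1933), 227--231.

\bibitem{JSS} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, \emph{Indices of O-regular variation for weight functions and weight sequences}, RACSAM \textbf{113} (2019), 3659--3697.

\bibitem{NTV} L.~Neyt, J.~Toft, J.~Vindas, \emph{Hermite expansions for spaces of functions with nearly optimal time-frequency decay}, J. Funct. Anal. \textbf{288} (2025); arXiv:2405.03282.

\bibitem{NTV2} L.~Neyt, J.~Toft, J.~Vindas, \emph{Quantitative uncertainty principles for time-frequency Gaussian decay}, preprint (2025), arXiv:2508.03273.

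\bibitem{Titchmarsh} E.~C.~Titchmarsh, \emph{The theory of functions}, second edition, Oxford University Press, Oxford, 1939.

\bibitem{TG} J.~Toft, A.~Gumber, \emph{Fourier characterizations of Pilipovi\'c spaces}, J. Funct. Anal. \textbf{284} (2023).

\bibitem{Vemuri} M.~K.~Vemuri, \emph{Hermite expansions and Hardy's theorem}, preprint (2008), arXiv:0801.2234.

\end{thebibliography}

\end{document}
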